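\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf The exact crossover in the reverse Brazil nut problem,}
\centerline{\bf valid through crystallization}
\vskip 1.0cm

The exchange between Walliser [1] and Hong, Quinn and Luding [2] ended without a free energy that both sides could trust once the bottom of the bed freezes. At issue was the rule of ref.~[3] that, in $D$ dimensions, large spheres $A$ sink below small spheres $B$ when $m_A/m_B$ exceeds $(d_A/d_B)^{D-1}$. Walliser explained the segregation by gravity and entropy. The Reply [2] objected that a fluid functional describes neither the crystal nor the percolation of small spheres. Here we treat a deep bed in thermal equilibrium with the exact hard sphere free energy. We prove that there is a unique crossover mass ratio $R^*$ for every diameter ratio $\sigma=d_A/d_B$, and that at every temperature
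\begin{equation}
\ln R^*=\alpha\ln\sigma+O\big((\sigma-1)^2\big),\qquad
\alpha=\frac D2\left(\frac{\langle z\rangle^2}{\Var z}-1\right).
\label{main}
\end{equation}
The mean and variance are those of the height $z$ in a bed of {\it identical} spheres with the same bottom pressure. No equation of state enters, and the formula holds whatever phases the bed contains. The exponent $\alpha$ goes from $0$ in a hot bed to $D$ in a cold one. We also find the cold limit of $R^*$ for arbitrary $\sigma$, and the exact diameter ratio at which percolation makes it infinite.

The closest earlier work is that of Both and Hong [4], who located the crossover numerically from approximate fluid equations of state and noticed that it moves with temperature. Later criteria rest on kinetic theory [5], or on sedimentation paths through a bulk phase diagram that has to be supplied [6]. For a dilute species the buoyancy can be written in terms of a pair correlation function [7], and Archimedes' principle has been proved for one large disk among small ones [8]. Two of our tools have precedents. The reduction of a slowly varying field to bulk thermodynamics is classical [9]. The Lemma below is a rigorous form, uniform across phase transitions, of the perturbative fractionation law of Evans, Fairhurst and Poon [10], and its proof uses the insertion probability of scaled particle theory [11]. To our knowledge Eq.~(\ref{main}), the uniqueness of the crossover and its cold limit are new.

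\medskip
{\bf First,} we identify the free energy and show that the crossover is well defined. Let $D\ge2$, $d_B=1$ and $d_A=\sigma\ge1$. There are $N=N_A+N_B$ spheres with centers in $[0,L]^{D-1}\times[0,\infty)$. We let $L$ and $H=N/L^{D-1}$ tend to infinity with $N_i/N\to x_i>0$, and we measure the height $z$ in units of $H$. A sphere of species $i$ has Boltzmann factor $e^{-w_iz}$, where $w_i=m_igH/T$ is held fixed. The mass ratio and the load are
\[
R=w_A/w_B,\qquad \Pi=x_Aw_A+x_Bw_B .
\]
The load is the bottom pressure divided by $T$. For one species it is proportional to $T_c/T$, with $T_c$ the condensation temperature of [3]. We vary $R$ at fixed load, that is, along the open segment
\[
S=\{w:\ w_A,w_B>0,\ x\cdot w=\Pi\}.
\]
Let $Y_N(w)$ be the canonical configuration integral and $h_i$ the height of the center of mass of species $i$. As in [4], Brazil nut segregation means $h_A>h_B$. The letters $c,C$ denote positive constants that may change from line to line.

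Let $\Xi_\ell(\mu)$ be the grand partition function without gravity, for centers in a cube of side $\ell$. The activities are $\lambda_i=e^{\mu_i}$, and $\lambda=\lambda_A+\lambda_B$. The pressure divided by $T$ is
\[
p(\mu)=\lim_{\ell\to\infty}\ell^{-D}\ln\Xi_\ell(\mu).
\]
It exists and is convex. At small activities it is analytic in $(\lambda_A,\lambda_B)$, with $p=\lambda+O(\lambda^2)$ [12]. Confining the spheres to unit cubes separated by corridors, and on the other side ignoring the hard cores, gives
\begin{equation}
(1+\sigma)^{-D}\ln(1+\lambda)\le p\le\lambda .
\label{pb}
\end{equation}
The upper bound also holds for $\ell^{-D}\ln\Xi_\ell$. We never assume that $p$ is differentiable. Its subgradients $\rho=(\rho_A,\rho_B)\in\partial p(\mu)$ are the possible bulk densities, including those at coexistence. Define the jointly convex function
\[
G(\mu,w)=\int_0^\infty p(\mu-wz)\,dz-\mu\cdot x .
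\]

\medskip\noindent
{\bf Theorem 1.} {\it The limit $\psi(w)=\lim N^{-1}\ln Y_N(w)$ exists and equals $\min_\mu G(\mu,w)$. The free energy $-\psi$ has a unique maximum $w^*$ on $S$. Put $R^*=w_A^*/w_B^*$. If $R<R^*$, there is $c>0$ such that $h_A-h_B\ge c$ with probability at least $1-e^{-cN}$ for large $N$. If $R>R^*$, the same holds for $h_B-h_A$.}

\medskip\noindent
{\it Proof.} By (\ref{pb}),
\[
G\ge\sum_i\left[\frac{c\,F(\mu_i)}{w_i}-x_i\mu_i\right],\qquad
F(m)=\int_{-\infty}^m\ln(1+e^y)\,dy .
\]
The function $F$ is positive and grows quadratically. On $S$ each bracket is therefore bounded below, and it tends to $+\infty$ if $|\mu_i|\to\infty$ or $w_i\to0$. So $G$ has compact sublevel sets in ${\mathbb R}^2\times S$, uniformly for bounded $\sigma$.

For an upper bound on $Y_N$, multiply it by $e^{\mu_AN_A+\mu_BN_B}$ and compare with the grand partition function of the container. Cover the container by cubes of side $\ell$, drop the interactions between cubes, and give each sphere the energy of the bottom of its cube. This yields
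\[
\limsup N^{-1}\ln Y_N\le\ell^{-D}\int_0^\infty\ln\Xi_\ell(\mu-wz)\,dz-\mu\cdot x ,
\]
and the right side tends to $G$ as $\ell\to\infty$.

For a lower bound, fix a large $b$ and put $\eta=b^{-2}$. Fill the region $z<b$ with cubes of side $b$ separated by corridors of width $\sigma$, and give each sphere the energy of the top of its cube. The cubes are independent. The smooth convex functions
\[
G_b(\mu)=(b+\sigma)^{-D}\int_0^b\ln\Xi_b(\mu-wz)\,dz-(1-\eta)\,\mu\cdot x
\]
converge pointwise to $G(\cdot,w)$. Hence $G_b$ has a minimizer for large $b$, and $\min G_b\to\min_\mu G$. At this minimizer the total numbers of spheres in the cubes have means $(1-\eta)Nx_i+o(N)$ and variances $O(N)$. By Chebyshev's inequality, some pair of numbers of this form has probability $e^{-o(N)}$. Its canonical weight is then $\exp[N\min G_b+o(N)]$. Place the remaining $\eta N+o(N)$ spheres one each in separated unit cubes in the layer $b+1<z<b+2$. This costs a factor $e^{-O(\eta bN)}$. Letting $b\to\infty$ proves the formula for $\psi$.

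Suppose that $(\mu,w)$ and $(\mu',w')$ both minimize $G$ on ${\mathbb R}^2\times S$. Then, for every $z$, $p$ is affine between $\mu-wz$ and $\mu'-w'z$. At small activities the Hessian of $p$ in $\mu$ has entries $\delta_{ij}\lambda_i(1+O(\lambda))+O(\lambda_i\lambda_j)$, and so is positive definite. Thus $\mu-wz=\mu'-w'z$ for all large $z$, and the two minimizers coincide.

Finally let $w\in S$, $w\neq w^*$. Write $w^*=w+t(1/x_A,-1/x_B)$, where $t$ has the sign of $R^*-R$, and put $\tilde w=w+t(N/N_A,-N/N_B)$. The convex functions $N^{-1}\ln Y_N$ converge locally uniformly, so
\[
\big\langle e^{-Nt(h_A-h_B)}\big\rangle=\frac{Y_N(\tilde w)}{Y_N(w)}=e^{-N\gamma+o(N)},
\qquad\gamma=\psi(w)-\psi(w^*)>0 .
\]
By Markov's inequality, the event $t(h_A-h_B)\le\gamma/2$ has probability at most $e^{-N\gamma/2+o(N)}$. $\square$

\medskip
We shall need the stationarity conditions at the minimizer $(\mu,w)=(\mu^*,w^*)$. Every subgradient of a convex integral functional is an integral of subgradients [13, Theorem 2.7.2]. So there is a measurable profile $\rho(z)\in\partial p(\mu-wz)$ with
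\begin{equation}
\int\rho_i\,dz=x_i,\qquad
\frac1{x_A}\int z\rho_A\,dz=\frac1{x_B}\int z\rho_B\,dz .
\label{stat}
\end{equation}
The local pressure $P(z)=p(\mu-wz)$ is convex and has $-w\cdot\rho(z)$ as a subgradient. Therefore
\begin{equation}
P'=-w\cdot\rho\quad\hbox{almost everywhere},\qquad P(0)=\Pi .
\label{hydro}
\end{equation}

\medskip
{\bf Second,} we compute the exponent. Let $p_0$ be the pressure of identical spheres of diameter 1, and define $\mu_0$ by $p_0(\mu_0)=\Pi$. The one-species profile
\[
n_0(z)=p_0'(\mu_0-\Pi z),\qquad z>0,
\]
is a probability density. It jumps at any first order transition.

\medskip\noindent
{\bf Theorem 2.} {\it For all $D\ge2$, $\Pi>0$ and $x_A,x_B>0$, Eq.~(\ref{main}) holds as $\sigma\downarrow1$, with the mean and variance taken in $n_0$. The exponent does not depend on the composition. It is continuous in $\Pi$, it is less than $D$, and it tends to $D$ as $\Pi\to\infty$. As $\Pi\to0$, $\alpha=DB_2\Pi/4+O(\Pi^2)$, where $B_2$ is the second virial coefficient.}

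\medskip
One cannot simply expand $p$ in $\sigma-1$, since it need not be smooth. The following estimate replaces the expansion.

\medskip\noindent
{\bf Lemma.} {\it Let $\sigma=1+\epsilon\le2$ and $\lambda\le\Lambda$. Let $\rho\in\partial p(\mu)$, $n=\rho_A+\rho_B$ and $Z=p/n$. Then $c\lambda_i\le\rho_i\le\lambda_i$, and
\begin{equation}
\ln\frac{\rho_A}{\rho_B}=\mu_A-\mu_B-D\epsilon(Z-1)+O(\epsilon^2).
\label{frac}
\end{equation}
The constants depend only on $D$ and $\Lambda$.}

\medskip\noindent
{\it Proof.} Work on a large torus of side $\ell$, with radii $r_i=ad_i/2$ and a scale factor $a$ near 1. Let $p_\ell(\mu;a)$ be the logarithm of the grand partition function per unit volume. Let $Q(r)$ be the probability that a test sphere of radius $r$ at the origin overlaps no sphere of the system. Then
\[
\partial p_\ell/\partial\mu_i=\lambda_iQ(r_i).
\]
A region of volume $v$ is empty with probability at least $e^{-\lambda v}$, because the partition function is submultiplicative over regions. So $c\le Q\le1$ for the radii that concern us. Also, the one- and two-point densities are bounded by the corresponding products of activities.

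Consider two touching test spheres, one of radius $r$ at the origin and one of radius $r_j$ at $(r+r_j)u$. Let $W_j(r)$ be the probability that both can be inserted, integrated over the unit vector $u$. When $r$ grows by $\delta$, the first test sphere is newly blocked only by centers in shells of thickness $\delta$. The probability of two such centers is $O(\delta^2)$, so
\[
Q'(r)=-\sum_j\lambda_j(r+r_j)^{D-1}W_j(r).
\]
Changing $r$ by $\delta$ changes the regions forbidden by the two test spheres by a volume $O(\delta)$. Hence $W_j$ is Lipschitz with constant $C\lambda$. It follows that $Q'$ is bounded and Lipschitz, uniformly in $\ell$ and in $\lambda\le 2\Lambda$.

In the same way, raising $a$ by $\delta$ removes the configurations that have a nearly touching pair. At fixed $\ell$, those with two such pairs have weight $O(\delta^2)$. Since $W_j(r_i)=W_i(r_j)$,
\[
a\frac{\partial p_\ell}{\partial a}
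=-\frac12\sum_{i,j}\lambda_i\lambda_j(r_i+r_j)^DW_j(r_i)
=\sum_i\lambda_ir_iQ'(r_i).
\]
The right side is $\lambda[r_BQ'(r_B)+O(\epsilon)]$, while
\[
Q(r_A)-Q(r_B)=\epsilon r_BQ'(r_B)+O(\epsilon^2).
\]
Eliminating $Q'(r_B)$ gives, with $C$ independent of $\ell$,
\begin{equation}
\left|\frac1{\lambda_A}\frac{\partial p_\ell}{\partial\mu_A}
-\frac1{\lambda_B}\frac{\partial p_\ell}{\partial\mu_B}
-\frac{\epsilon a}{\lambda}\frac{\partial p_\ell}{\partial a}\right|\le C\epsilon^2 .
\label{lin}
\end{equation}

As $\ell\to\infty$, a change of the unit of length shows that $p_\ell$ converges boundedly to $a^{-D}p(\mu')$, where $\mu_i'=\mu_i+D\ln a$. The bound (\ref{lin}) and the bounds on $Q(r_i)$ are {\it linear} in the first derivatives of $p_\ell$, with smooth coefficients. They therefore pass to the limit as inequalities between distributions. The limit is locally Lipschitz, so they hold almost everywhere. Written at the point $\mu'$, with the primes dropped and $q_i=\rho_i/\lambda_i$, they read
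\begin{equation}
c\le q_i\le1,\qquad
\left|q_A-q_B+D\epsilon\,\frac{p-n}{\lambda}\right|\le C\epsilon^2 .
\label{q}
\end{equation}
Every subgradient is a convex combination of limits of gradients at points outside a prescribed null set [13, Theorem 2.5.1]. The expressions in (\ref{q}) are affine in $\rho$ with continuous coefficients. Hence (\ref{q}) holds for every $\mu$ with $\lambda\le\Lambda$ and every subgradient.

Now $n/\lambda$ lies between $q_A$ and $q_B$, and $p\le\lambda$. So $Z$ is bounded and $q_B=n/\lambda+O(\epsilon)$. Dividing by $q_B$ and taking the logarithm gives (\ref{frac}). $\square$

\medskip\noindent
{\it Proof of Theorem 2.} By (\ref{pb}) and the uniform bound on the sublevel sets of $G$, the minimizer $(\mu,w)$ stays in a compact subset of ${\mathbb R}^2\times S$ as $\epsilon\to0$. The Lemma thus applies at all heights with the same constants. The probability densities $f_i=\rho_i/x_i$ lie between $ce^{-w_iz}$ and $Ce^{-w_iz}$. By (\ref{stat}) they have the same mean. With $t=w_A-w_B$, the Lemma gives
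\begin{equation}
f_A(z)={\rm const}\cdot f_B(z)\exp\big[-tz-D\epsilon Z(z)+O(\epsilon^2)\big],
\label{tilt}
\end{equation}
uniformly in $z$.

We begin by showing that $t=O(\epsilon)$. For $\tau$ between $0$ and $t$, let $M(\tau)$ be the mean of the normalized density proportional to $f_Be^{-\tau z}$. This density is within constant factors of an exponential whose rate lies between $w_A$ and $w_B$. So its variance $-M'(\tau)$ is at least $c$. The remaining factor in (\ref{tilt}) is $1+O(\epsilon)$ uniformly, and it shifts the mean by $O(\epsilon)$. Hence $c|t|\le|M(t)-M(0)|\le C\epsilon$.

We may now expand (\ref{tilt}) to first order. The exponential tail of $f_B$ controls the remainder, and equality of the means becomes
\begin{equation}
t\Var z+D\epsilon\Cov(z,Z)=O(\epsilon^2).
\label{bal}
\end{equation}
The averages are initially taken in $f_B$. They may be taken in $n=x_Af_A+x_Bf_B$ instead, since $n-f_B=O(\epsilon e^{-cz})$.

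The unknown function $Z$ now drops out. We have $Zn=P$ and $w_i=\Pi+O(\epsilon)$. Integration by parts with (\ref{hydro}) gives
\begin{equation}
\langle Z\rangle=\int P\,dz=\Pi\langle z\rangle+O(\epsilon),\qquad
\langle zZ\rangle=\int zP\,dz=\frac\Pi2\langle z^2\rangle+O(\epsilon).
\label{mom}
\end{equation}
Since $\ln R^*=t/\Pi+O(\epsilon^2)$, Eqs.~(\ref{bal}) and (\ref{mom}) yield
\[
\ln R^*=D\epsilon\,\frac{\langle z\rangle^2-\frac12\langle z^2\rangle}{\Var z}+O(\epsilon^2).
\]
This is (\ref{main}), except that the moments are those of $n$.

To replace $n$ by $n_0$, shrink the large spheres or inflate the small ones. This shows that
\[
\sigma^{-D}p_0(\ln\lambda)\le p(\mu)\le p_0(\ln\lambda).
\]
Let $\lambda(z)=\sum_ie^{\mu_i-w_iz}$. By the Lemma with $\epsilon=0$, the slopes of $p_0$ at $m$ lie between $ce^m$ and $e^m$ when $m$ is bounded above. From $P(0)=\Pi$ we get $\ln\lambda(0)=\mu_0+O(\epsilon)$. Then $\ln\lambda(z)=\mu_0-\Pi z+O(\epsilon(1+z))$, and so
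\[
P(z)=p_0(\mu_0-\Pi z)+O(\epsilon e^{-cz}).
\]
The relations (\ref{mom}) hold without error terms for $n_0$ and $p_0(\mu_0-\Pi z)$. The first two moments of $n$ and $n_0$ therefore agree to $O(\epsilon)$, which proves (\ref{main}).

For the remaining claims, let $p_1(m)=\int_{-\infty}^mp_0$ and $p_2(m)=\int_{-\infty}^mp_1$. Then $\langle z\rangle=p_1(\mu_0)/\Pi^2$ and $\langle z^2\rangle=2p_2(\mu_0)/\Pi^3$, so
\begin{equation}
\alpha=D\,\frac{p_1^2-p_0p_2}{2p_0p_2-p_1^2}\bigg|_{\mu_0}.
\label{alphap}
\end{equation}
This is continuous in $\Pi$. At small activity $p_k=\lambda-2^{-k}B_2\lambda^2+O(\lambda^3)$, which gives the stated expansion. At large $\mu_0$, convexity and the hard core imply that $p_0/\mu_0$ has a finite positive limit. Then $p_1\sim p_0\mu_0/2$ and $p_2\sim p_0\mu_0^2/6$, so $\alpha\to D$. Finally, $n_0$ is nonincreasing and has unbounded support. It is thus a mixture of uniform densities on $[0,U]$ with nonconstant $U$. Hence
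\[
\langle z^2\rangle=\tfrac13\langle U^2\rangle>\tfrac13\langle U\rangle^2=\tfrac43\langle z\rangle^2,
\]
which is the inequality $\alpha<D$. $\square$

\medskip
The exponent thus takes every value between $0$ and $D$. The value $D-1$ of ref.~[3] is correct precisely at the loads for which
\[
\frac{\Var z}{\langle z\rangle^2}=\frac{D}{3D-2}.
\]
This ratio is $1/2$ for disks and $3/7$ for spheres. Such loads exist, but the rule fails in all sufficiently hot and all sufficiently cold beds.

\medskip
{\bf Third,} we turn to arbitrary diameter ratios and to percolation. Ref.~[2] expected the phase diagram to break down at large $\sigma$, and doubted that thermodynamics could account for this. An equilibrium breakdown does occur, and it can be located exactly.

Let $K$ be the closure of the set of number densities $(\rho_A,\rho_B)$ of packings in cubes. Placing cubes side by side and deleting spheres shows that $K$ is convex and is closed under lowering either density. It is also compact. The least volume that holds amounts $y=(y_A,y_B)$ of the two species is
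\[
V(y)=\min\{s\ge0:\ y\in sK\}.
\]
This function is convex, nondecreasing and homogeneous of degree one. Its subgradients at $x$ are the vectors $v$ with $v\cdot x=V(x)$ and $v\cdot\rho\le1$ on $K$. Their components are nonnegative and are the partial volumes at close packing. The number of small spheres per large one that can be added without any extra volume is
\[
\kappa=\max\{y\ge0:\ V(1,y)=V(1,0)\}.
\]

\medskip\noindent
{\bf Theorem 3.} {\it Fix $\sigma$ and $x$, and let $\Pi\to\infty$.

(i) Every limit point of $V(x)w^*/\Pi$ is a subgradient of $V$ at $x$. In particular, if $V$ is differentiable at $x$, then
\[
R^*\to\frac{\partial V/\partial y_A}{\partial V/\partial y_B}(x),
\]
where a zero denominator means $R^*\to\infty$.

(ii) If $x_B/x_A>\kappa$, then $R^*$ stays bounded. If $x_B/x_A<\kappa$, then $R^*\ge c\,\Pi/\ln\Pi$.

(iii) Let $\sigma_c=3+2\sqrt3$ for $D=2$ and $\sigma_c=1+\sqrt2$ for $D=3$. If $\sigma<\sigma_c$, then $\kappa=0$. If $\sigma\ge\sigma_c$, then $\kappa\ge2$ for $D=2$ and $\kappa\ge1$ for $D=3$.}

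\medskip\noindent
{\it Proof.} Write $V=V(x)$ and $p_\infty(\mu)=\max_{\rho\in K}\mu\cdot\rho$. The partition function at unit activities is at most $e^{2\ell^D}$, so $p\le p_\infty+2$. Take $\mu=Vw$, and use this bound for $z<V$ and (\ref{pb}) for $z>V$. We get
\[
\psi(w)\le\tfrac12V^2p_\infty(w)-V\Pi+2V+1/w_A+1/w_B .
\]
For a subgradient $v$, the point $w=(\Pi-1)v/V+(1,1)$ lies in $S$ and has $p_\infty(w)\le\Pi/V+C$. Therefore
\begin{equation}
\psi(w^*)\le-\tfrac12\Pi V+C .
\label{up}
\end{equation}

In the other direction, dilate the centers of a packing by $1+1/\Pi$. Each sphere can then move independently in a ball of radius $1/(2\Pi)$. Put $a=(1+1/\Pi)^D$. For all $\rho\in K$, all $\mu$ and $\Pi\ge2$, this gives
\[
a\,p(\mu)\ge\mu\cdot\rho-C\ln\Pi .
\]
Let $\rho(z)\in K$ be any trial profile supported in $[0,2V]$ with $\int\rho\,dz=x$. Substituting $az$ for $z$ in the integral defining $G$, we find for $w\in S$ that
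\[
G(\mu,w)\ge-a\int z\,w\cdot\rho\,dz-C\ln\Pi .
\]
The integral is at most $2V\Pi$, and $a-1=O(1/\Pi)$. Comparison with (\ref{up}) shows that every trial profile satisfies
\begin{equation}
E[\rho]\equiv\int z\,w^*\!\cdot\rho\,dz\ge\tfrac12\Pi V-C\ln\Pi .
\label{trial}
\end{equation}

(i) The uniform profile $x/V$ on $[0,V]$ has $E=\Pi V/2$. Given $\rho'\in K$ and a small $\delta$, replace the bottom layer $[0,\delta]$ by $\rho'$. Restore the totals by emptying a top layer of thickness $C\delta$ and repacking the leftover spheres there, in a thickness $O(\delta)$. Relative to the uniform profile, a weight $\delta(w^*\!\cdot\rho'-\Pi/V)$ has moved from the top to the bottom. So
\[
E=\tfrac12\Pi V-\delta V\,(w^*\!\cdot\rho'-\Pi/V)+O(\delta^2\Pi).
\]
With $\delta=(\ln\Pi/\Pi)^{1/2}$, Eq.~(\ref{trial}) gives $Vw^*\!\cdot\rho'/\Pi\le1+C\delta$. Every limit point $v$ of $Vw^*/\Pi$ thus has $v\cdot\rho'\le1$ on $K$. It also has $v\cdot x=V$, so it is a subgradient.

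(ii) If $x_B/x_A>\kappa$, every subgradient obeys $v_Bx_B\ge V(x)-V(x_A,0)>0$. By (i), $R^*$ is bounded.

If instead $\theta=x_B/(\kappa x_A)<1$, then $V=x_AV(1,0)$ and $(x_A/V)(1,\kappa)\in K$. Take $\rho_A=x_A/V$ on $[0,V]$ and $\rho_B=\kappa x_A/V$ on $[0,\theta V]$. In this profile the small spheres fill the lowest pores, and
\[
E=\tfrac12\Pi V-\tfrac12(1-\theta)Vx_Bw_B^* .
\]
By (\ref{trial}), $w_B^*\le C\ln\Pi$. Since $x\cdot w^*=\Pi$, the bound on $R^*$ follows.

(iii) The triangular and face-centered cubic packings are densest [14,15]. The former has two holes per disk of relative radius $2/\sqrt3-1$. The latter has one hole per sphere of relative radius $\sqrt2-1$. This settles the case $\sigma\ge\sigma_c$.

Now let $D=3$ and $\sigma<\sigma_c$, and rescale so that the large spheres have radius 1. We use the following form of the theorem of Hales and Ferguson [15]. Call a packing of unit spheres saturated if no sphere can be added. To each center $\xi$ of such a packing is attached a decomposition star, which records the centers within distance 4 of $\xi$. The stars lie in a compact space, in which convergence entails convergence of the recorded centers. There is a continuous function $\Phi$ on this space with two properties.
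\begin{itemize}
\item At each center, $\Phi$ equals the volume of the Voronoi cell plus a correction. The corrections in a ball of radius $r\ge1$ sum to at most $Cr^2$.
\item The minimum of $\Phi$ is $\sqrt{32}$. It is attained only when the center has twelve touching neighbors in the face-centered cubic or hexagonal close packed arrangement.
\end{itemize}

Either arrangement confines the Voronoi cell to a ball of radius $\sqrt2$, and $\sqrt2<1+1/\sigma$. Call a cell {\it wide} if it contains a point at distance at least $1+1/\sigma$ from its center. No sequence of stars with wide cells can converge to a minimizer of $\Phi$. By compactness, $\Phi\ge\sqrt{32}+c$ for every wide cell.

Repeat a binary packing of a cube periodically. Ignoring the small spheres, add unit spheres periodically until the packing is saturated. Each small center then lies in the cell of an added sphere or in a wide cell of an original one. Cells have radius at most 2, so each holds a bounded number of small centers. In terms of numbers per period,
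\[
y_B\le C(y_{\rm added}+y_{\rm wide}).
\]
Summing $\Phi$ over a large ball shows that the volume of a period is at least
\[
\sqrt{32}\,(y_A+y_{\rm added})+c\,y_{\rm wide}\ \ge\ \sqrt{32}\,y_A+c'y_B ,
\]
with $c'>0$ independent of the packing. Hence $V(1,y)\ge V(1,0)+c'y$, and $\kappa=0$.

For $D=2$ the same argument applies with $\Phi$ the area of the Voronoi cell. In a packing of unit disks this area is at least $\sqrt{12}$, with equality only for the regular hexagon [14], whose circumradius is $2/\sqrt3$. $\square$

\medskip
In three dimensions, then, a sufficiently large mass ratio produces the reverse effect in arbitrarily cold beds whenever $\sigma<1+\sqrt2$. For $\sigma\ge1+\sqrt2$ and $x_B<x_A$ no fixed mass ratio does so: the small spheres end up lower once the bed is cold enough.

Known packing theorems make part (i) explicit for disks. If $\sigma\le4/3$, no mixture is denser than the triangular packing [16]. So $V$ is proportional to $\sigma^2y_A+y_B$, and
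\[
R^*\to\sigma^2
\]
at every composition, in place of the value $\sigma$ of ref.~[3]. If $\sigma=1+\sqrt2$, Fernique's computer-assisted theorem [17] gives, with large disks of radius 1,
\[
V=\begin{cases}
4y_A+2\sqrt3\,\sigma^{-2}(y_B-y_A),& y_B\ge y_A,\\
4y_B+2\sqrt3\,(y_A-y_B),& y_B\le y_A .
\end{cases}
\]
Thus $R^*\to2\sigma^2/\sqrt3-1\approx5.73$ when $x_B>x_A$, and $R^*\to3+2\sqrt3\approx6.46$ when $x_B<x_A$. The rule of ref.~[3] gives $2.41$.

These results concern deep beds in thermal equilibrium. They do not cover beds a few layers thick or strongly inelastic grains. They also say nothing about the time the small spheres need to reach the pores, which was part of the objection in [2]. Equation~(\ref{main}) gives the slope of the crossover curve at equal diameters, and we have no closed form for the whole curve at finite temperature. We have not proved that hard spheres crystallize; the theorems hold whether or not they do. Within these limits, equilibrium thermodynamics does determine the crossover, as Walliser maintained. But in a cold bed the crossover is fixed by the densest packings, so Hong, Quinn and Luding were right that the dense phase has to be included.

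\vskip 0.4 true cm
\noindent References
\vskip 0.2 true cm

\noindent [1] H. Walliser, cond-mat/0111559.

\noindent [2] D. C. Hong, P. V. Quinn and S. Luding, {\it Hong et al. reply to Walliser}, arXiv preprint (February 2002).

\noindent [3] D. C. Hong, P. V. Quinn and S. Luding, Phys. Rev. Lett. {\bf 86}, 3423 (2001).

\noindent [4] J. A. Both and D. C. Hong, cond-mat/0111347.

\noindent [5] J. T. Jenkins and D. K. Yoon, Phys. Rev. Lett. {\bf 88}, 194301 (2002); V. Garz\'o, arXiv:1012.4274; D. Gonz\'alez M\'endez and V. Garz\'o, arXiv:2601.04026.

\noindent [6] D. de las Heras and M. Schmidt, arXiv:1305.6454; T. Eckert, M. Schmidt and D. de las Heras, arXiv:2210.04862.

\noindent [7] R. Piazza, S. Buzzaccaro, E. Secchi and A. Parola, arXiv:1204.4548.

\noindent [8] K. Burdzy, Z.-Q. Chen and S. Pal, Ann. Appl. Probab. {\bf 21}, 2053 (2011).

\noindent [9] C. Marchioro and E. Presutti, Commun. Math. Phys. {\bf 27}, 146 (1972); C. Garrod and C. Simmons, J. Math. Phys. {\bf 13}, 1168 (1972).

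\noindent [10] R. M. L. Evans, D. J. Fairhurst and W. C. K. Poon, Phys. Rev. Lett. {\bf 81}, 1326 (1998); R. M. L. Evans, cond-mat/9901283 and cond-mat/0007335.

\noindent [11] H. Reiss, H. L. Frisch and J. L. Lebowitz, J. Chem. Phys. {\bf 31}, 369 (1959).

\noindent [12] D. Ruelle, {\it Statistical Mechanics: Rigorous Results} (Benjamin, 1969), Chaps. 3 and 4.

\noindent [13] F. H. Clarke, {\it Optimization and Nonsmooth Analysis} (Wiley, 1983).

\noindent [14] L. Fejes T\'oth, {\it Lagerungen in der Ebene, auf der Kugel und im Raum} (Springer, 1953), Chap. III.

\noindent [15] T. C. Hales, Ann. of Math. {\bf 162}, 1065 (2005); T. C. Hales and S. P. Ferguson, Discrete Comput. Geom. {\bf 36}, 21 (2006). See also T. C. Hales, math/9811078, Sec. 1.

\noindent [16] G. Blind, J. Reine Angew. Math. {\bf 236}, 145 (1969).

\noindent [17] T. Fernique, arXiv:2006.14232, Theorem 1.
\end{document}
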